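\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{The Gibbons--Tsarev equation: nonlocal symmetries,\\
invariant solutions, and their density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the solutions of the Gibbons--Tsarev equation, and of its $N$-component analogue,
that are invariant under any element of the completed Witt algebra of nonlocal symmetries.
All of them are algebraic and have polynomial parametrizations by explicit affine varieties.
We determine their stabilizers and prove that every holomorphic solution is locally a uniform
limit of invariant ones. We apply the results to Benney's moment equations, Pavlov's equation,
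and the Ferapontov--Huard--Zhang system.
\end{abstract}

\section{Introduction}

The Gibbons--Tsarev equation
\begin{equation}\label{GT}
u_{yy}=(u_y+y)\,u_{xx}-u_x\,u_{xy}-2
\end{equation}
governs the two-component reductions of Benney's moment equations \cite{Benney,GT96},
\begin{equation}\label{Benney}
A_{k,T}+A_{k+1,X}+k\,A_{k-1}\,A_{0,X}=0,\qquad k\ge0 .
\end{equation}
In such a reduction all moments are functions of $y=A_0$ and $x=A_1$, and $u=A_2$.
If the moments are functions of $A_0,\dots,A_{N-1}$, then $u=A_N$ satisfies the
$N$-component Gibbons--Tsarev system.

Lelito and Morozov \cite{LM} classified the solutions of (\ref{GT}) that are invariant under
elements of its five-dimensional algebra of point symmetries. Baran, Blaschke, Krasil'shchik and
Marvan \cite{BBKM} then proved that these symmetries extend to a Witt algebra of nonlocal
symmetries; see also \cite{HKMV}, and \cite{OS} for the unreduced chain. To our knowledge, the
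solutions invariant under this larger algebra have not been classified.

Many particular reductions are known. Those whose Lax function is a polynomial plus rational and
logarithmic terms appear in \cite{Krichever,BK,FS}. The Puiseux type reductions of \cite{PT} are
the source of the scaling-invariant solutions in \cite{LM}. Other families were found in
\cite{KS,Pavlov}. These constructions start from an ansatz or from a chosen constraint.

In this paper we classify the invariant solutions for every $N\ge2$ and every symmetry
$f(\lambda)\,\partial_\lambda$, where $f=\lambda^n+\cdots$ is a Laurent series in $\lambda^{-1}$.
The case treated in \cite{LM} is $N=2$, $n\le1$. We prove the following.
\begin{itemize}
\item Up to point transformations, the invariant solutions form families labelled by a partition of
$N+n$ with a constant attached to each part. We decide which labels occur. Every invariant solution
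is algebraic (Theorem~\ref{T1}).
\item The stabilizer of a solution has dimension $0$, $1$, $2$, $3$ or $\infty$. In the last three
cases it is read off from a rational Lax function (Theorem~\ref{T2}).
\item Near each point, every holomorphic solution is a limit of invariant solutions. The convergence
is geometric on a fixed ball, and a symmetry of degree less than $(2k-1)N$ is enough to match the
jet of order $k+1$ (Theorem~\ref{T3}).
\end{itemize}
Thus point symmetries give finite-dimensional families of solutions, while the Witt algebra gives a
dense set. For $N=2$, $n=1$ the list also contains two confluent types of scaling-invariant
solutions that lie outside the Puiseux family used in \cite{LM}.

The proofs use Lie's relation between symmetries and integrating factors. The system is the
integrability condition of one Pfaffian form, and a solution turns out to be invariant exactly when
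this form has an inverse integrating factor that is polynomial in the spectral variable. The fact
that Abelian integrals with fixed residues give reductions is known, and our proof of it is the
pole count familiar from \cite{Krichever}. What is new is that these reductions are precisely the
invariant ones, together with Theorems~\ref{T2} and~\ref{T3}.

We work over $\C$. Solutions are holomorphic on connected domains, which may be shrunk.

\section{The symmetry algebra of the Gibbons--Tsarev equation}

For a Laurent series $W$ in $p^{-1}$ we write $W_+$ for its polynomial part and $W_-=W-W_+$.
Its degree is the largest exponent that occurs.

\subsection{The $N$-component system}

Collect the moments in the formal series
\begin{equation}\label{lambda}
\lambda=p+\sum_{k\ge0}A_k\,p^{-k-1}.
\end{equation}
Consider a holomorphic family of such series on which $a_j=A_j$, $0\le j<N$, are coordinates, and
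put $\partial_j=\partial/\partial a_j$. The family is a \emph{reduction} if it satisfies the
L\"owner equations \cite{GT99}
\begin{equation}\label{Low}
D\,\partial_j\lambda=B_j\,\lambda_p ,
\end{equation}
where $D$ and $B_j$ are polynomials in $p$ with holomorphic coefficients and $D$ is monic of degree
$N$. Then $B_j$ is monic of degree $N-1-j$. So the $B_j$ are a basis of the polynomials of degree
less than $N$, and $B_{N-1}=1$. The existence of such polynomials can be checked in any coordinates
on the family.

This agrees with the usual notion. The chain (\ref{Benney}) reads
$\lambda_T+p\lambda_X-A_{0,X}\lambda_p=0$, and it follows from a system $a_T+Ka_X=0$ if and only if
$\sum_i\partial_i\lambda\,(p\,\delta_{ij}-K_{ij})=\delta_{0j}\lambda_p$. This identity gives
(\ref{Low}) with $D=\det(p-K)$. Conversely, given (\ref{Low}), define $K$ by
$pB_j-\delta_{0j}D=\sum_iB_iK_{ij}$.

Expanding in powers of $\lambda$ gives a fact that we use repeatedly:
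\begin{equation}\label{star}
\text{every Laurent series solving (\ref{Low}) is $g(\lambda)$ with $g\in\C((\lambda^{-1}))$.}
\end{equation}

For a function $u(a)$ put
\[
\Lambda=p+\sum_{j<N}a_j\,p^{-j-1}+u\,p^{-N-1},\qquad E=p^N-\sum_{j<N}(\partial_ju)\,p^j,
\]
\begin{equation}\label{DB}
D=(E\Lambda_p)_+,\qquad B_j=(E\,p^{-j-1})_+,\qquad \Omega=D\,\dd p+\sum_{j<N}B_j\,\dd a_j .
\end{equation}
The \emph{$N$-component Gibbons--Tsarev system} is
\begin{equation}\label{GTN}
\Omega\wedge\dd\Omega=0 .
\end{equation}
For $N=2$ we have $D=p^2-u_xp-u_y-y$ and $\Omega=D\,\dd p+(p-u_x)\,\dd y+\dd x$. The kernel of
$\Omega$ is spanned by two vector fields with commutator
\[
[\partial_p-D\,\partial_x,\ \partial_y-(p-u_x)\,\partial_x]
=\bigl((u_y+y)\,u_{xx}-u_xu_{xy}-2-u_{yy}\bigr)\,\partial_x ,
\]
so (\ref{GTN}) is (\ref{GT}).

\begin{lemma}\label{L1}
For a reduction, $D$ and $B_j$ are given by (\ref{DB}) with $u=A_N$, and $u$ solves (\ref{GTN}).
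Every solution of (\ref{GTN}) comes locally from a reduction, which is unique up to substitutions
$\lambda\mapsto\lambda+O(\lambda^{-N-2})$ with constant coefficients.
\end{lemma}

\begin{proof}
Given a reduction, put $E=(D/\lambda_p)_+$. Then $E\lambda_p=D+O(p^{-1})$ and
$E\,\partial_j\lambda=B_j+O(p^{-2})$. The coefficient of $p^{-1}$ in the second identity shows that
the coefficient of $p^j$ in $E$ is $-\partial_jA_N$. The polynomial parts give (\ref{DB}).
Finally, $\Omega=(D/\lambda_p)\,\dd\lambda$ implies (\ref{GTN}).

Conversely, let (\ref{GTN}) hold near $a^0$. The fields $\partial_j-(B_j/D)\,\partial_p$ commute,
are holomorphic near $p=\infty$, and are tangent to $\{p=\infty\}$. Hence (\ref{Low}) has a solution
$\lambda$ with a simple pole there and with $\lambda=\Lambda$ at $a=a^0$. Since $B_j/D=O(p^{-1})$,
it has the form (\ref{lambda}). From $E\Lambda_p=D+O(p^{-1})$ and
$E\,\partial_j\Lambda=B_j+O(p^{-2})$ we get
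\[
\partial_j\lambda/\lambda_p=B_j/D=\partial_j\Lambda/\Lambda_p+O(p^{-N-2}).
\]
Induction on $k$ now gives $A_k=a_k$ for $k<N$ and $A_N=u$. Uniqueness follows from (\ref{star}).
\end{proof}

The higher moments $A_{N+1},A_{N+2},\dots$ are found from (\ref{Low}) by quadratures. They are the
nonlocal variables.

\subsection{Symmetry algebra}

To an element $f\,\partial_\lambda$ of the completed Witt algebra
$\C((\lambda^{-1}))\,\partial_\lambda$ we assign the vector field
\begin{equation}\label{V}
V_f\,\lambda=f(\lambda)-P\,\lambda_p,\qquad P=\bigl(f(\lambda)/\lambda_p\bigr)_+ ,
\end{equation}
on the space of series (\ref{lambda}). Each $V_fA_k$ is a polynomial in finitely many moments. On a
reduction we put
\[
W=f(\lambda)\,D/\lambda_p ,
\]
and denote by $\phi_f$ the coefficient of $p^{-1}$ in $W$.

\begin{lemma}\label{L2}
\begin{enumerate}
\item[(i)] $V_f$ is a symmetry of (\ref{GTN}), (\ref{Low}), and $\phi_f$ is its characteristic.
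\item[(ii)] $V_f$ is tangent to a reduction if and only if $W$ is a polynomial in $p$.
\item[(iii)] If $\phi_f=0$ on a reduction, then $V_{f-g}$ is tangent to it for some
$g=O(\lambda^{-N-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute modulo $\tau^2$. The series $\mu=\lambda+\tau f(\lambda)$ solves (\ref{Low}), and
$\lambda+\tau V_f\lambda=\mu(p-\tau P)$. By the chain rule the latter series solves (\ref{Low}) with
the polynomials
\[
D-\tau\,(PD)_p,\qquad B_j-\tau\,(PB_{j,p}+D\,\partial_jP).
\]
Write $(PD)_p=P_1D+P_2$ with $\deg P_2<N$, and multiply these polynomials by $1+\tau P_1$. The first
becomes $D-\tau P_2$, which is monic of degree $N$. So the deformed family is a reduction modulo
$\tau^2$. The first part of Lemma~\ref{L1} applies to it, because its proof is algebraic. Hence
$V_f$ is a symmetry.

We have $V_f\lambda=(W-PD)\,\lambda_p/D$, and $W-PD$ has degree less than $N$. Write its polynomial
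part as $\sum\xi_jB_j$. Then
\[
V_f\lambda-\sum_j\xi_j\,\partial_j\lambda=W_-\,\lambda_p/D=\phi_f\,p^{-N-1}+\cdots .
\]
This is the variation of $\lambda$ at fixed $a$, which proves (i) and (ii).

If $\phi_f=0$, the deformation does not change $u$. By Lemma~\ref{L1} it does not change $D$ or
$B_j$. So $W_-\lambda_p/D$ solves (\ref{Low}), and by (\ref{star}) it equals $g(\lambda)$ with
$g=O(\lambda^{-N-2})$. Replacing $f$ by $f-g$ replaces $W$ by $W_+$.
\end{proof}

For $N=2$ the series $f=\lambda^{-3},\lambda^{-2},\lambda^{-1},1,\lambda$ give the point symmetries
\[
\partial_u,\qquad\partial_x,\qquad\partial_y-y\,\partial_u,\qquad y\,\partial_x+2x\,\partial_u,\qquad
3x\,\partial_x+2y\,\partial_y+4u\,\partial_u ,
\]
which span the algebra used in \cite{LM}. The first nonlocal characteristic is
\[
\phi_{\lambda^2}=6A_3+8xy-(5u+4y^2)\,u_x-4x\,u_y .
\]
The field $V_{\lambda^{k+1}}$ is a polynomial symmetry of weight $k$ in the covering of \cite{BBKM}.
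By the uniqueness result of that paper, these fields are its Witt generators up to constant factors.

If $\deg f\le-N-2$, then $\phi_f$ vanishes on all solutions, and we exclude such $f$. For
$\deg f\ge-N-1$, a solution $u$ is \emph{invariant} under $V_f$ if $\phi_f=0$ for some choice of the
nonlocal variables. By Lemma~\ref{L2} we may then change $f$ by terms that do not act on $u$, so
that
\begin{equation}\label{Q}
Q=f(\lambda)\,D/\lambda_p\quad\text{is a polynomial in $p$.}
\end{equation}
In this case we call the reduction invariant as well. If $\deg f=n$, then $\deg Q=N+n$, so
$n\ge-N$. The form $\Omega/Q=\dd\lambda/f(\lambda)$ is closed. Thus
$\partial_j(D/Q)=\partial_p(B_j/Q)$, that is,
\begin{equation}\label{IF}
D\,\partial_jQ-Q\,\partial_jD=B_j\,Q_p-Q\,B_{j,p}.
\end{equation}

\subsection{Normal forms of symmetries}

A series $g=\lambda+c_0+c_1\lambda^{-1}+\cdots$ defines the transformation
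\begin{equation}\label{group}
\lambda(p)\longmapsto g\bigl(\lambda(p-c_0)\bigr).
\end{equation}
It preserves the form (\ref{lambda}), maps reductions to reductions, and adds to each $A_k$ a
polynomial in the lower moments. So it acts on $(a,u)$ as a polynomial point transformation. By
(\ref{Q}), it maps $V_f$-invariant reductions to $V_{\tilde f}$-invariant ones, where
$\tilde f(g)=g'f$.

\begin{lemma}\label{L3}
By a constant factor and a transformation (\ref{group}), every $f$ of degree $n$ can be brought to
the form $f=1/F'$, where
\begin{equation}\label{F}
F(\lambda)=
\begin{cases}
\lambda^{1-n}/(1-n)+\rho\ln\lambda, & n\le0,\quad\rho\in\C,\\
\ln\lambda, & n=1,\\
\lambda^{1-n}/(1-n), & n\ge2 .
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Make $f$ monic, and let $\rho$ be the coefficient of $\lambda^{-1}$ in $1/f$. We need
$g=\lambda(1+\gamma)$ with $\gamma=O(\lambda^{-1})$ and $F(g)=\int\dd\lambda/f$, where we integrate
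termwise. For $n=1$ take the exponential. For $n\ne1$ the equation is
\[
(1+\gamma)^{1-n}+(1-n)\,\rho\,\lambda^{n-1}\ln(1+\gamma)=1+O(\lambda^{-1})
\]
with a given right-hand side, and $\rho=0$ if $n\ge2$. It determines the coefficients of $\gamma$
one after another.
\end{proof}

In agreement with this proof we put $\rho=1$ for $n=1$ and $\rho=0$ for $n\ge2$.

\section{Reductions and invariant solutions}

\subsection{Reduction with respect to one symmetry}

Fix $n\ge-N$ and $F$ as in (\ref{F}). A \emph{label} is a partition $m=(m_1,\dots,m_s)$ of $N+n$,
empty if $n=-N$, together with constants $\eps_1,\dots,\eps_s$ such that $\sum\eps_k=\rho$ and
$\eps_k\ne0$ whenever $m_k=1$. For a label, consider the functions
\begin{equation}\label{Phi}
\Phi(p)=\Pi(p)+\sum_{k=1}^s\Bigl(\eps_k\ln(p-q_k)+\sum_{l=1}^{m_k-1}\frac{c_{k,l}}{(p-q_k)^l}\Bigr).
\end{equation}
Here the $q_k$ are distinct, $c_{k,m_k-1}\ne0$ if $m_k\ge2$, and
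\[
\Pi=0\quad(n\ge1),\qquad\qquad \Pi=\frac{p^{1-n}}{1-n}+\sum_{0\le l<-n}b_l\,p^l\quad(n\le0).
\]
Let $\M(m,\eps)$ be the set of parameters $(q,c,b)$ for which
\begin{equation}\label{norm}
\Phi(p)=F(p)+O(p^{-n-1}),\qquad p\to\infty .
\end{equation}
For $n\le0$ there are $N$ parameters and (\ref{norm}) holds automatically. For $n\ge1$ it is a
system of $n$ polynomial equations in $N+n$ parameters. On $\M(m,\eps)$ the equation
\begin{equation}\label{FPhi}
F(\lambda)=\Phi(p)
\end{equation}
has a unique solution of the form (\ref{lambda}). It is found recursively, and its coefficients
$A_k$ are polynomials in the parameters.

\begin{theorem}\label{T1}
Let $N\ge2$, $n\ge-N$ and $f=1/F'$.
\begin{enumerate}
\item[(i)] If $\M(m,\eps)$ is not empty, it is a smooth variety of dimension $N$. Near each of its
points, (\ref{FPhi}) defines a $V_f$-invariant reduction.
\item[(ii)] Outside a proper analytic subset, every $V_f$-invariant reduction is locally of this
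form. Its label is unique up to order.
\item[(iii)] $\M(m,\eps)$ is empty if and only if $n\ge2$ and one of the following holds:
\begin{enumerate}
\item[(a)] all $\eps_k$ vanish and $s\ge N+2$;
\item[(b)] all $m_k=1$, and $\eps$ is proportional to a vector of coprime integers whose positive
entries have sum at most $n-2$.
\end{enumerate}
\end{enumerate}
Consequently, up to the point transformations (\ref{group}), formulas (\ref{Phi})--(\ref{FPhi})
give all invariant solutions of (\ref{GTN}), and all these solutions are algebraic.
\end{theorem}

\begin{proof}
(i) Put $Q=\prod(p-q_k)^{m_k}$ and $D=Q\,\Phi_p$. Since $\Phi_p=p^{-n}+\cdots$, the polynomial $D$
is monic of degree $N$. Since $\Phi_p$ has a pole of order exactly $m_k$ at $q_k$, it is coprime
to $Q$.

Let $\delta$ be a variation of the parameters that preserves (\ref{norm}) to first order. The
$\eps_k$ are fixed, so $\delta\Phi$ is rational. It has poles of order at most $m_k$ at $q_k$ and is
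$O(p^{-n-1})$ at infinity. Hence
\begin{equation}\label{tangent}
Q\,\delta\Phi=D\,\delta\lambda/\lambda_p
\end{equation}
is a polynomial of degree less than $N$. The coefficient of $(p-q_k)^{-m_k}$ in $\delta\Phi$ is
$-\eps_k\,\delta q_k$ if $m_k=1$, and $(m_k-1)\,c_{k,m_k-1}\,\delta q_k$ otherwise. So
$\delta\Phi=0$ forces $\delta q=0$, and then $\delta c=\delta b=0$.

The space of these variations therefore has dimension at most $N$. The number of parameters exceeds
the number of equations by $N$. So the equations have maximal rank, and $\M(m,\eps)$ is smooth of
dimension $N$. If $\delta A_0=\dots=\delta A_{N-1}=0$, the polynomial (\ref{tangent}) is
$O(p^{-1})$, and $\delta=0$. Thus $A_0,\dots,A_{N-1}$ are local coordinates. Now (\ref{tangent})
gives (\ref{Low}), and $\Phi_p=\lambda_p/f(\lambda)$ gives (\ref{Q}).

(ii) Let $Q$ be the monic polynomial (\ref{Q}). Outside a proper analytic subset its distinct roots
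$q_k$ are locally holomorphic and have constant multiplicities $m_k$. The coefficient of
$(p-q_k)^{m_k-1}$ in (\ref{IF}) gives
\begin{equation}\label{leaf}
D(q_k)\,\partial_jq_k=-B_j(q_k).
\end{equation}
Since $B_{N-1}=1$, we get $D(q_k)\ne0$. So $D/Q$ has a pole of order exactly $m_k$ at $q_k$. Its
residue $\eps_k$ is constant, because $\partial_j(D/Q)=\partial_p(B_j/Q)$ has no residues.

The series $F(\lambda)=F(p)+O(p^{-n-1})$ has $p$-derivative $D/Q$. Hence $\sum\eps_k=\rho$.
Integrating the partial fraction expansion of $D/Q$, we find that $F(\lambda)$ has the form
(\ref{Phi}), (\ref{norm}). The label consists of the orders and residues of the poles of $D/Q$. It
is locally constant on a connected set, hence unique.

(iii) For $n\le0$ there are no equations. For $n=1$ the single equation is met by a common shift of
the $q_k$, since $\sum\eps_k=1$. Let $n\ge2$.

At a generic point of $\M(m,\eps)$ the roots of $D$ are simple. Indeed, suppose that $c(a)$ is a
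multiple root on an open set. Then $D$ and all $\partial_jD$ vanish at $c$. By (\ref{IF}),
$BQ_p=QB_p$ at $c$ for every polynomial $B$ of degree less than $N$. The choice $B=p-c$ gives
$Q(c)=0$, a contradiction.

So if $\M(m,\eps)\ne\emptyset$, the sphere carries a differential $\Phi_p\,\dd p$ with $N$ simple
zeros, one more point of order $n-2$, and poles of orders $m_k$ with residues $\eps_k$. Conversely,
take such a differential and put the point of order $n-2$ at infinity. An affine change of $p$
brings it to the form $(p^{-n}+O(p^{-n-2}))\,\dd p$. Its primitive vanishing at infinity then lies
in $\M(m,\eps)$.

We now use the theorem of Gendron and Tahar \cite[Th\'eor\`eme~1.2]{GeTa}. Prescribe orders of zeros
and poles with sum $-2$, and residues that have sum zero and are nonzero at simple poles. Then a
differential on the sphere with these data exists, except in exactly two cases:
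\begin{itemize}
\item all residues vanish, and some zero has order greater than $\sum m_k-s-1$;
\item all poles are simple, and the residues are proportional to coprime integers whose positive
members have sum at most the largest order of a zero.
\end{itemize}
For us the largest order of a zero is $\max(n-2,1)$, and $\sum m_k=N+n\ge4$. In the first case all
$m_k\ge2$, so $\sum m_k-s-1\ge1$. The condition becomes $n-2>N+n-s-1$, which is (a). In the second
case the sum of the positive members is at least $(N+n)/2\ge2$, which gives (b).

The last assertion follows from Lemmas~\ref{L2} and~\ref{L3}. The solutions are algebraic because
$(a,u)$ is a polynomial map from an $N$-dimensional variety to $\C^{N+1}$.
\end{proof}

Both exceptions in (iii) require $n\ge N+4$.

\subsection{Reduction with respect to several symmetries}

The \emph{stabilizer} $\mathfrak s$ of a reduction is the space of all $f\,\partial_\lambda$ that
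satisfy (\ref{Q}). A reduction is invariant under a subalgebra exactly when that subalgebra lies
in $\mathfrak s$.

\begin{theorem}\label{T2}
Let $\dim\mathfrak s\ge2$. Then there is $\ell\in\C((\lambda^{-1}))$ of positive degree such that
$L=\ell(\lambda)$ is rational in $p$ and the following holds. For generic $a$, the values of $L$ at
its finite critical points other than the roots of $D$ form a set
$\mathcal C\subset\C\cup\{\infty\}$ independent of $a$, and:
\begin{enumerate}
\item[(i)] if $L$ is a polynomial in $p$, then
$\mathfrak s=\prod_{v\in\mathcal C}(L-v)\cdot\C[L]\,\partial_L$;
\item[(ii)] otherwise $\mathfrak s$ consists of the fields in
$\mathfrak{sl}_2=\langle\partial_L,L\partial_L,L^2\partial_L\rangle$ that vanish on $\mathcal C$.
\end{enumerate}
In particular, every stabilizer has dimension $0$, $1$, $2$, $3$ or $\infty$.
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the set of $g\in\C((\lambda^{-1}))$ such that $g(\lambda)$ is a quotient of two
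polynomials in $p$ with holomorphic coefficients and monic denominator. The numerator then has a
constant leading coefficient, so $\mathcal K$ is a field. Evaluation at one point $a$ embeds
$\mathcal K$ in $\C(p)$. For independent elements $f_1\partial_\lambda$, $f_2\partial_\lambda$ of
$\mathfrak s$, the field contains the nonconstant series $f_1/f_2=Q_1/Q_2$. By L\"uroth's theorem
$\mathcal K=\C(\ell)$. After a M\"obius transformation $\ell$ has positive degree, so
$L(\infty)=\infty$.

If $f\partial_\lambda\in\mathfrak s$, then $f\ell'=QL_p/D$ lies in $\mathcal K$. So
$f\partial_\lambda=g(L)\,\partial_L$ with $g$ rational. By (\ref{Q}), a field of this form belongs
to $\mathfrak s$ if and only if $g(L)\,D/L_p$ has no finite poles. This can be tested on any open
set of values of $a$. We choose one on which $L$ has constant degree, and on which its critical
points and the roots of $D$ are holomorphic with constant multiplicities.

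Let $c(a)$ be one of these finite points. Choose $\tilde L=L$ or $1/L$ holomorphic at $c$, and write
$\tilde L=v+\kappa\,(p-c)^e+\cdots$ with $\kappa\ne0$. Then
\[
B_j\,\tilde L_p/D=\partial_j\tilde L=\partial_jv+O\bigl((p-c)^{e-1}\bigr).
\]
If $D(c)\ne0$, then $e\ge2$, and we get $\partial_jv=0$. Hence $\mathcal C$ is constant. If
$D(c)=0$, take $j=N-1$. The left-hand side has order less than $e-1$ at $c$. So
$\partial_{N-1}v\ne0$, and $D$ vanishes at $c$ to the same order as $\tilde L_p$.

Thus, for given $g\neq0$ and generic $a$, the values of $L$ at the roots of $D$ avoid $\infty$ and
the poles of $g$, and $g(L)D/L_p$ is regular at these roots. Consider any other finite point. Let
$e$ be the ramification index of $L$ there, and let $\nu$ be the order of the vector field
$g(L)\,\partial_L$ at the image point. The pull-back $g(L)/L_p$ has order $e(\nu-1)+1$. It is
regular if and only if $\nu\ge0$ when $e=1$, and $\nu\ge1$ when $e\ge2$.

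So $\mathfrak s$ consists of the rational vector fields that are regular on $L(\C)$ and vanish on
$\mathcal C$. The set $L(\C)$ is $\C$ if $L$ is a polynomial, and the whole sphere otherwise.
\end{proof}

\subsection{Explicit solutions of equation (\ref{GT})}

Let $N=2$. The degrees $n\le0$ give back the elementary solutions of \cite{LM}. For instance,
$n=-2$ gives $u=-y^2$, and $n=-1$ gives $u=-x^2/(2\rho)-y^2/2-\rho y$. For $n=\rho=0$ the partitions
$(2)$ and $(1,1)$ give $u=x^2/y$ and $u=x^2/y+y^3/(12\eps_1^2)$.

For $n\ge1$ write $\Phi=F(p)+\sum_{j>n}\Phi_j\,p^{-j}$. Expanding (\ref{FPhi}), we get
\begin{equation}\label{param}
y=\Phi_{n+1},\qquad x=\Phi_{n+2},\qquad u=\Phi_{n+3}+\tfrac n2\,y^2,\qquad A_3=\Phi_{n+4}+n\,xy .
\end{equation}
If all poles are simple, put $\pi_j=\sum_{k=1}^{n+2}\eps_kq_k^j$. The $V_{\lambda^n}$-invariant
solution is then
\[
y=-\frac{\pi_{n+1}}{n+1},\qquad x=-\frac{\pi_{n+2}}{n+2},\qquad u=\frac n2\,y^2-\frac{\pi_{n+3}}{n+3}
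\]
on the surface $\pi_j=\delta_{j,n-1}$, $0\le j\le n$.

\paragraph{Scaling, $n=1$.}
The partition $(1,1,1)$ gives the Puiseux family of \cite{PT,LM}. There are exactly two more types.
For $(2,1)$, with a double pole $q$ and a simple pole $q+h$ of residue $\eps\ne0$,
\begin{gather*}
y=\tfrac12(q^2-\eps h^2),\qquad x=\tfrac23q^3-\eps\,(qh^2+\tfrac13h^3),\\
u=\tfrac12y^2+\tfrac34q^4-\eps\,(\tfrac32q^2h^2+qh^3+\tfrac14h^4).
\end{gather*}
For the partition $(3)$,
\[
u=\tfrac12y^2+3q^2y-\tfrac34q^4,\qquad q^3-6yq+3x=0 .
\]
These solutions are not of Puiseux type. Indeed, a stabilizer has no nonzero element of degree less
than $-N$. So the scaling determines $f$, and by Theorem~\ref{T1} it determines the label.

\paragraph{The first nonlocal symmetry, $n=2$.}
There are five partitions. The partition $(4)$ gives
\begin{equation}\label{ex4}
u=y^2+6q^2y-3q^4,\qquad q^3-3yq+x=0 .
\end{equation}
For $(2,2)$ we have
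\[
\Phi=\eps\ln\frac{p-q-h}{p-q+h}+\frac{(2\eps h-1)(p-q)+q}{(p-q)^2-h^2}.
\]
With $\kappa=4\eps/3$, formulas (\ref{param}) become
\begin{equation}\label{ex22}
\begin{gathered}
y=q^2-h^2+\kappa h^3,\qquad x=2q^3-2qh^2+3\kappa qh^3,\\
u=y^2+3q^4-2q^2h^2-h^4+6\kappa q^2h^3+\tfrac65\kappa h^5 .
\end{gathered}
\end{equation}

For $\kappa\ne0$ the stabilizer of (\ref{ex22}) is spanned by $\lambda^2\partial_\lambda$, so this
solution is not invariant under any infinitesimal point symmetry. To see this, suppose that
Theorem~\ref{T2} applies, so that $\Phi_p\,\dd p=\dd L/g(L)$. In case (i), $L$ has degree $e\ge2$,
and $n=1+e\,(\deg g-1)$ cannot equal $2$. In case (ii), the pull-back of $\dd L/g(L)$ has either
only simple poles or only zero residues. But $\Phi_p$ has double poles with residues $\pm\eps\ne0$.

All five dimensions in Theorem~\ref{T2} occur for (\ref{GT}). A solution with transcendental Cauchy
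data has $\mathfrak s=0$ by Theorem~\ref{T1}, and (\ref{ex22}) gives dimension $1$. For (\ref{ex4})
and for $u=x^2/y$, the function $\lambda$ is rational of prime degree, so we can take $L=\lambda$.
Then $\mathcal C=\{0\}$ and $\mathcal C=\emptyset$ respectively, and the dimensions are $2$ and $3$.
For $u=-y^2$ we have $L=p^3/3+yp+x$ and $\mathfrak s=\C[L]\,\partial_L$.

\section{Density of invariant solutions}

\begin{theorem}\label{T3}
Let $u$ be a solution of (\ref{GTN}) that is holomorphic near a point $a^0$. There are constants
$r,C>0$ and solutions $u^{(k)}$, $k\ge1$, with the following properties. Each $u^{(k)}$ is
algebraic, is invariant under a symmetry of degree less than $(2k-1)N$, and is holomorphic in the
ball $|a-a^0|<r$. In this ball
\begin{equation}\label{rate}
|u(a)-u^{(k)}(a)|\le C\,\bigl(|a-a^0|/r\bigr)^{k+2}.
\end{equation}
\end{theorem}

The point $a^0$ is arbitrary. In particular, $D$ may have multiple roots there.

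We use the holomorphic form of the abstract Cauchy--Kovalevskaya theorem \cite{Nirenberg,Nishida}.
Let $X_\sigma$, $0<\sigma<1$, be complex Banach spaces with $X_\sigma\subset X_{\sigma'}$ and
$\|\cdot\|_{\sigma'}\le\|\cdot\|_\sigma$ for $\sigma'<\sigma$. Suppose that, for all
$\sigma'<\sigma$, the map $G$ is holomorphic from $\{|t|<1,\ \|v\|_\sigma<R\}$ to $X_{\sigma'}$ and
\begin{equation}\label{NN}
\|G(t,v)-G(t,w)\|_{\sigma'}\le\frac{M\,\|v-w\|_\sigma}{\sigma-\sigma'},\qquad
\|G(t,0)\|_\sigma\le\frac{M}{1-\sigma}.
\end{equation}
Then there is $r_0>0$, depending only on $M$ and $R$, such that the problem $v_t=G(t,v)$, $v(0)=0$
has a holomorphic solution with $\|v(t)\|_\sigma<R$ for $|t|<r_0(1-\sigma)$.

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{Step 1. Approximation of an integrating factor.}
Put $D_0=D|_{a=a^0}$, and let $U_\eta$ be the union of the discs of radius $\eta$ about the distinct
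roots of $D_0$. Since $B_{N-1}=1$, the form $\Omega$ has no zeros. By the Frobenius theorem, near
each point $(c,a^0)$ with $D_0(c)=0$ there is a holomorphic function $H$ without zeros such that
$\Omega/H$ is closed. It satisfies (\ref{IF}) in place of $Q$. Fix $\eta_0$ such that the discs of
$\overline U_{\eta_0}$ are disjoint and $H_0=H|_{a=a^0}$ is holomorphic and nonzero on them.

Let $Q_0^{(k)}$ be the polynomial of degree less than $2kN$ that is congruent to $H_0$ modulo
$D_0^{2k}$. By Hermite's formula,
\[
H_0(p)-Q_0^{(k)}(p)=\frac1{2\pi i}\oint_{\partial U_{\eta_0}}
\Bigl(\frac{D_0(p)}{D_0(\zeta)}\Bigr)^{2k}\frac{H_0(\zeta)\,\dd\zeta}{\zeta-p}.
\]
Hence there is $\eta<\eta_0/2$ such that $|Q_0^{(k)}/H_0-1|<1/2$ on $U_{2\eta}$ for all $k\ge1$. So
$Q_0^{(k)}$ is coprime to $D_0$, and suitable branches of $\ln Q_0^{(k)}$ are bounded on $U_{2\eta}$
uniformly in $k$.

\emph{Step 2. The invariant solutions.}
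Take a reduction for $u$, and let $\lambda^0(p)$ be its series at $a^0$. Define $f_k$ by
\[
f_k(\lambda^0)=Q_0^{(k)}\,\lambda^0_p/D_0 .
\]
Then $-N\le\deg f_k<(2k-1)N$. Bring $f_k$ to normal form by Lemma~\ref{L3}. Up to a constant factor
and a shift of $p$, the derivative of $F(\lambda^0)$ is then the irreducible fraction
$D_0/Q_0^{(k)}$. So $F(\lambda^0)$ is a point of some $\M(m,\eps)$. Apply Theorem~\ref{T1}(i) and
undo the transformation. We obtain a germ of a $V_{f_k}$-invariant reduction through $\lambda^0$.
Denote its data by $u^{(k)}$, $D^{(k)}$, $Q^{(k)}$. At $a^0$ they equal $u(a^0)$, $D_0$,
$Q_0^{(k)}$.

\emph{Step 3. The jets agree.}
Restrict to a line $a=a^0+t\xi$ with $|\xi|=1$. Both $(D,H)$ and $(D^{(k)},Q^{(k)})$ solve
\begin{equation}\label{line}
D\,H_t-H\,D_t=B\,H_p-H\,B_p,\qquad B=\sum_j\xi_j\,\bigl(p^{-j-1}D/\Lambda_p\bigr)_+ .
\end{equation}
The term of $\Lambda$ containing $u$ does not contribute to $B$. So $B$ is a fixed polynomial
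expression in $p$, $t$, $\xi$ and the coefficients of $D$. Write $D=\sum D_it^i$ and
$H=\sum H_it^i$, where $\deg D_i<N$ for $i\ge1$. The coefficient of $t^i$ in (\ref{line}) gives
\begin{equation}\label{rec}
D_0H_{i+1}-H_0D_{i+1}=R_i ,
\end{equation}
where $R_i$ is a polynomial in $p$, in $H_l$ and $H_{l,p}$, and in the coefficients of $D_l$, with
$l\le i$. Since $H_0$ is invertible modulo $D_0$, this relation determines $D_{i+1}$ and then
$H_{i+1}$. In particular, a power series solution of (\ref{line}) is determined by its initial data.

We claim that for $0\le i\le k$ the two solutions have the same $D_i$, and that their coefficients
$H_i$ are congruent modulo $D_0^{2(k-i)}$. This holds for $i=0$. Suppose it holds up to some $i<k$.
Then the two expressions $R_i$ are congruent modulo $D_0^{2(k-i)-1}$, since they contain at most
first derivatives. Reducing (\ref{rec}) modulo $D_0$ shows that the two $D_{i+1}$ coincide. Dividing
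by $D_0$ then gives the congruence for $H_{i+1}$. This proves the claim.

Thus $D-D^{(k)}=O(|a-a^0|^{k+1})$. The first derivatives of $u$ are recovered from
$E=(D/\Lambda_p)_+$, so
\begin{equation}\label{jets}
u-u^{(k)}=O(|a-a^0|^{k+2}).
\end{equation}

\emph{Step 4. A common domain.}
With $\chi=\ln H$, equation (\ref{line}) becomes
\[
D\,\chi_t-D_t=B\,\chi_p-B_p .
\]
So $\chi_t$ and $-D_t$ are the quotient and the remainder of $B\chi_p-B_p$ on division by $D$. This
is an equation $v_t=G(t,v)$ for $v=(D-D_0,\ \chi-\ln Q_0^{(k)})$.

Let $X_\sigma$ be the product of the space of polynomials of degree less than $N$, with a fixed
norm, and the space of bounded holomorphic functions on $U_{(1+\sigma)\eta}$, with the supremum
norm. Choose $R$ so small that all roots of $D$ lie in $U_{\eta/2}$ whenever $\|D-D_0\|<R$. The
remainder of a function $\psi$ on division by $D$ is
\[
\frac1{2\pi i}\oint_{\partial U_\eta}\frac{D(\zeta)-D(p)}{(\zeta-p)\,D(\zeta)}\,\psi(\zeta)\,\dd\zeta .
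\]
Outside $U_\eta$ we have $|D|\ge(\eta/2)^N$. Hence the remainder, and by the maximum principle also
the quotient, are bounded linear operators in $\psi$. They are holomorphic and Lipschitz in $D$,
uniformly in $\sigma$. The only loss comes from Cauchy's inequality
\[
\|\chi_p\|_{\sigma'}\le\frac{\|\chi\|_\sigma}{\eta\,(\sigma-\sigma')}.
\]
The map $G$ is affine in $\chi_p$, and the functions $\ln Q_0^{(k)}$ are uniformly bounded on
$U_{2\eta}$. So (\ref{NN}) holds with $M$ independent of $k$ and $\xi$.

Take $\sigma=1/2$. By the uniqueness in Step 3, the resulting solution has the same Taylor series as
the one defined by $(D^{(k)},Q^{(k)})$. So on every line through $a^0$ the polynomial $D^{(k)}$
extends to $|t|<r_0/2$, with $\|D^{(k)}-D_0\|<R$. By Cauchy's estimates, the expansion of $D^{(k)}$
in homogeneous polynomials of $a-a^0$ converges locally uniformly in the ball of radius $r_0/2$.
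Therefore $u^{(k)}$ extends to this ball and is bounded there uniformly in $k$. The higher moments
extend by quadratures, and (\ref{GTN}) and (\ref{Q}) persist by analytic continuation.

Choose $r\le r_0/2$ such that $u$ is holomorphic and bounded for $|a-a^0|<r$. Then (\ref{jets}) and
the Schwarz lemma give (\ref{rate}).
\end{proof}

\section{Applications}

\subsection{Reductions of Benney's moment equations}

Each nonempty $\M(m,\eps)$ is a reduction of (\ref{Benney}) on which all moments are polynomials in
the parameters. For $N=2$ and $n\ge1$ the first four are given by (\ref{param}). The reductions in
the proof of Theorem~\ref{T3} pass through the same series $\lambda^0$, and their higher moments are
obtained from $u^{(k)}$ by the same quadratures. So these moments converge too. Hence every
$N$-component reduction is locally a limit, moment by moment, of point transforms of the reductions
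(\ref{FPhi}) with the same $N$.

\subsection{Solutions of Pavlov's equation}

If $u$ solves (\ref{GT}), then $U=u(x+ty,\,y)-2tx-t^2y$ solves
\[
U_{yy}=U_{tx}+U_y\,U_{xx}-U_x\,U_{xy},
\]
see \cite{BKMV,LM}. Formulas (\ref{param}) therefore give algebraic solutions of this equation for
every $n\ge1$. By Theorem~\ref{T3}, every holomorphic solution $U$ of the above form is locally a
uniform limit of algebraic solutions.

\subsection{Solutions of the Ferapontov--Huard--Zhang system}

The system
\begin{equation}\label{FHZ}
z_{yy}=z_y\,z_{xx}-z_x\,z_{xy}-1,\qquad w_{yy}=z_y\,w_{xx}-z_x\,w_{xy}
\end{equation}
describes two-phase solutions of the dKP equation \cite{FHZ}. Its first equation is (\ref{GT}) with
$z=u+y^2/2$. In \cite{LM} the second equation was reduced to ordinary differential equations for the
elementary invariant solutions. For every invariant solution with $s\ge1$, it has the algebraic
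solutions $w=q_k(x,y)$. For every invariant solution, it also has the one-parameter family of
solutions defined by the elementary equation
\[
\Phi(w;x,y)=\mathrm{const}.
\]

This is an instance of the classical fact that $p$ generates conservation laws of (\ref{Benney})
\cite{Benney,GT99}. To check it, note that $D=p^2-z_xp-z_y$. By (\ref{leaf}), or by
$\dd\Phi=\Omega/Q$, both kinds of functions satisfy $D(w)\,w_x=-1$ and $w_y=(w-z_x)\,w_x$. Hence
\[
w\,w_x=w_y+z_x\,w_x,\qquad w\,w_y=z_y\,w_x-1 ,
\]
and the identity $(ww_x)_y=(ww_y)_x$ is the second equation of (\ref{FHZ}). For example,
(\ref{ex22}) together with $w=c_1q+c_2h$ is a solution of (\ref{FHZ}) in which $x$, $y$, $z$, $w$
are polynomials in two parameters.

\begin{thebibliography}{99}

\bibitem{BBKM} H. Baran, P. Blaschke, I.S. Krasil'shchik, M. Marvan,
On symmetries of the Gibbons--Tsarev equation, arXiv:1811.08199.

\bibitem{BKMV} H. Baran, I.S. Krasil'shchik, O.I. Morozov, P. Voj\v{c}\'ak,
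Symmetry reductions and exact solutions of Lax integrable 3-dimensional systems, arXiv:1407.0246.

\bibitem{Benney} D.J. Benney, Some properties of long nonlinear waves,
Stud. Appl. Math. 52 (1973) 45--50.

\bibitem{BK} L.V. Bogdanov, B.G. Konopelchenko, Symmetry constraints for dispersionless integrable
equations and systems of hydrodynamic type, Phys. Lett. A 330 (2004) 448--459.

\bibitem{FHZ} E.V. Ferapontov, B. Huard, A. Zhang, On the central quadric ansatz: integrable models
and Painlev\'e reductions, J. Phys. A 45 (2012) 195204.

\bibitem{FS} J.T. Ferguson, I.A.B. Strachan, Logarithmic deformations of the rational
superpotential/Landau--Ginzburg construction of solutions of the WDVV equations,
arXiv:math-ph/0605078.

\bibitem{GeTa} Q. Gendron, G. Tahar, Diff\'erentielles ab\'eliennes \`a singularit\'es prescrites,
arXiv:2103.03165.

\bibitem{GT96} J. Gibbons, S.P. Tsarev, Reductions of the Benney equations,
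Phys. Lett. A 211 (1996) 19--24.

\bibitem{GT99} J. Gibbons, S.P. Tsarev, Conformal maps and reductions of the Benney equations,
Phys. Lett. A 258 (1999) 263--271.

\bibitem{HKMV} P. Holba, I.S. Krasil'shchik, O.I. Morozov, P. Voj\v{c}\'ak, 2D reductions of the
equation $u_{yy}=u_{tx}+u_yu_{xx}-u_xu_{xy}$ and their nonlocal symmetries, arXiv:1707.07645.

\bibitem{KS} O.V. Kaptsov, A.V. Schmidt, Linear determining equations, differential constraints and
invariant solutions, arXiv:math-ph/0309001.

\bibitem{Krichever} I.M. Krichever, The $\tau$-function of the universal Whitham hierarchy, matrix
models and topological field theories, Comm. Pure Appl. Math. 47 (1994) 437--475.

\bibitem{LM} A. Lelito, O.I. Morozov, The Gibbons--Tsarev equation: symmetries, invariant solutions,
and applications, arXiv:1602.02048.

\bibitem{Nirenberg} L. Nirenberg, An abstract form of the nonlinear Cauchy--Kowalewski theorem,
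J. Differential Geom. 6 (1972) 561--576.

\bibitem{Nishida} T. Nishida, A note on a theorem of Nirenberg,
J. Differential Geom. 12 (1977) 629--633.

\bibitem{OS} A. Odesskii, V. Sokolov, Classification of integrable hydrodynamic chains,
arXiv:1001.0020.

\bibitem{Pavlov} M.V. Pavlov, Integrability of the Gibbons--Tsarev system, arXiv:0711.4327.

\bibitem{PT} M.V. Pavlov, S.P. Tsarev, Classical mechanical systems with one-and-a-half degrees of
freedom and Vlasov kinetic equation, arXiv:1306.3737.

\end{thebibliography}
\end{document}
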